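\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm{d}}

\title[One-dimensional inelastic Boltzmann equation]{One-dimensional inelastic
Boltzmann equation: A short proof of uniqueness of the self-similar profile
for moderately hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso, Bagland, Ca\~nizo, Lods and Throm proved that the one-dimensional
Boltzmann equation for sticky particles with kernel $|x-y|^\g$ has a unique
self-similar profile when $\g>0$ is small. We give a short, direct proof of
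their theorem, valid for $0<\g\le10^{-5}$. Two profiles are rescaled to the
same energy and compared through one $L^2$ estimate on the third primitive
of their difference. The argument needs only a moment bound and an
$L^\infty$ bound. It involves no passage to the Maxwell limit and no spectral
theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the uniqueness theorem of
\cite{source} for self-similar profiles of a one-dimensional granular gas.

\subsection{The model}
In a gas of sticky particles on the line, two particles with velocities $x$
and $y$ collide at rate $|x-y|^\g$, and both leave with velocity
$\frac{x+y}2$. The velocity distribution solves $\partial_sf=\Q_\g(f,f)$,
where $\Q_\g(f,f)=\Q_\g^+(f,f)-\Sigma_f\,f$ and
\begin{equation}\label{eq:Q}
\begin{split}
\Q_\g^+(f,f)(x)&=2^{1+\g}\int_\R f(y)f(2x-y)|x-y|^\g\dd y,\\
\Sigma_f(x)&=\int_\R f(y)|x-y|^\g\dd y .
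\end{split}
\end{equation}
Collisions preserve mass and momentum and dissipate energy. The conjecture of
Ernst and Brito \cite{EB} predicts that the resulting cooling is
asymptotically self-similar. For $\g>0$ and $c>0$, the function
$V(s)G(V(s)x)$ with $V(s)=(1+c\g s)^{1/\g}$ is a solution exactly when the
\emph{profile} $G$ satisfies
\begin{equation}\label{eq:steady}
c\,(xG)'=\Q_\g(G,G).
\end{equation}

The Maxwell case $\g=0$, see \cite{BK}, can be solved by Fourier transform.
For $c=\frac14$ it has one centred profile of unit mass for each value of the
energy \cite{BC,CT}. For hard spheres in three dimensions, uniqueness was
proved for weak inelasticity in \cite{MM}. For \eqref{eq:steady} with $\g>0$,
existence was proved in \cite{ABCL} and uniqueness for small $\g$ in
\cite{source}, which builds on \cite{long,maxwell}.

\subsection{The uniqueness problem}
For $\g\in(0,1)$, let $\mathscr E_\g$ be the set of nonnegative
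$G\in L^1(\R)$ which solve \eqref{eq:steady} with $c=\frac14$ in the sense of
distributions and satisfy
\[
\int_\R G\dd x=1,\qquad \int_\R xG\dd x=0,\qquad \int_\R x^2G\dd x<\infty .
\]
In \cite{source} all moments of order less than $3$ are required to be
finite. By Lemma~\ref{lem:weak} below, the two definitions give the same set.
We prove \cite[Theorem 1.2]{source} with a numerical threshold.

\begin{theo}\label{theo:main}
Let $\g^\dagger=10^{-5}$. For every $\g\in(0,\g^\dagger]$, the set
$\mathscr E_\g$ has exactly one element.
\end{theo}

As in \cite{source}, existence is quoted from Alonso, Bagland, Cheng and Lods
\cite{ABCL}: \emph{for $\g\in(0,1)$ and $c>0$, equation \eqref{eq:steady} has
a nonnegative solution in $L^1(\R)$ with unit mass, zero momentum and finite
energy.} Uniqueness is proved here in full, using no other result on the
Boltzmann equation.

\subsection{Notations}
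We write $M_k(f)=\int_\R|x|^kf\dd x$, denote by $\|\cdot\|_p$ the norm of
$L^p(\R)$, and set
\[
D\varphi(x,y)=\varphi(x)+\varphi(y)-2\varphi\Big(\frac{x+y}2\Big).
\]
When a probability density $G$ is fixed, $M_k$ means $M_k(G)$, the letters
$X,Y$ denote independent random variables with density $G$, and $Z=|X-Y|$.
The weak form of \eqref{eq:steady} is then
\begin{equation}\label{eq:weak}
c\,\E\big[X\varphi'(X)\big]=\tfrac12\,\E\big[Z^\g D\varphi(X,Y)\big].
\end{equation}

\subsection{Strategy and intermediate results}
We fix the energy and treat $c$ as an unknown. A \emph{normalised profile} is
a pair $(G,c)$, where $c>0$ and $G$ is a probability density with mean zero
and $M_2=1$ which solves \eqref{eq:steady}. If $F\in\mathscr E_\g$, a change
of variables shows that
\begin{equation}\label{eq:scale}
G(x)=\lambda^{-1}F(x/\lambda),\qquad c=\tfrac14\lambda^\g,
\qquad\text{with }\lambda=M_2(F)^{-1/2},
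\end{equation}
is a normalised profile. Since $\g>0$, the pair $(G,c)$ determines $\lambda$,
and hence $F$. It is therefore enough to show that there is at most one
normalised profile. We use the following bounds.

\begin{prp}\label{prp:bounds}
If $0<\g\le\g^\dagger$, every normalised profile satisfies
\[
4c\le1.0001,\qquad M_{5/2}\le16,\qquad \|G\|_\infty\le10^4,\qquad
\inf_\R\Sigma_G\ge0.9998 .
\]
\end{prp}

The difference of two normalised profiles has zero mass, momentum and energy.
It is thus the third derivative of a function $W$ which decays at infinity.
We test the difference of the two equations with a function $\varphi$ such
that $\varphi'''=W$. We are free to add a multiple of $x^2$ to $\varphi$, and
we use this freedom to cancel the term containing the difference of the two
values of $c$. When $\g=0$, the drift contributes $\frac58\|W\|_2^2$, while
the collisions contribute at least $(1-2^{-3/2})\|W\|_2^2$. Since
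\begin{equation}\label{eq:gap}
\tfrac58=0.625<0.6464\ldots=1-2^{-3/2},
\end{equation}
this forces $W=0$. For $\g>0$, Proposition~\ref{prp:bounds} shows that the
additional terms are too small to close this gap.

\subsection{Relation to earlier work}
The proof in \cite{source} first identifies the limit of the profiles as
$\g\to0$. It upgrades this convergence to weighted $L^1$ spaces, using uniform
Sobolev bounds and the relaxation of the time-dependent Maxwell equation. It
then applies the $L^1$ spectral gap of \cite{maxwell}, together with a
separate analysis of the kernel of the linearised operator to handle unequal
energies. None of these steps appears here. In particular, we neither use nor
reprove the stability estimate \cite[Theorem 1.6]{source}. We have not
optimised $\g^\dagger$, for which \cite{source} gives no numerical value.

Several ingredients have precedents. Up to a constant, $\|W\|_2$ is the
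Fourier norm with indices $k=3$, $p=2$ in \cite[Theorem 1.3]{maxwell}, and
the gap in \eqref{eq:gap} is the decay rate obtained there for $\g=0$. What
we add is that, in the velocity variable, this estimate can be carried out
directly for $\g>0$. For Smoluchowski's equation, $L^2$ norms of primitives
are used in \cite{CMM}, and profiles are rescaled before being compared in
\cite{NTV}. Testing with $|x|$ and with a power between $2$ and $3$, and the
bound on $|x|G(x)$, come from \cite[Lemmas 2.2, 2.5 and 3.1]{source}. The
finiteness of all moments is also in \cite[Proposition 1.3]{long}.

\subsection{Organisation of the paper}
Proposition~\ref{prp:bounds} is proved in Section~\ref{sec:mom} (moments) and
Section~\ref{sec:point} (pointwise bounds). Section~\ref{sec:uniq} contains
the $L^2$ estimate and the proof of Theorem~\ref{theo:main}. A standard
convolution inequality is checked in Appendix~\ref{app}.

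\section{Uniform bounds on moments}\label{sec:mom}

\subsection{Admissible test functions}
We first justify the use of unbounded test functions.

\begin{lem}\label{lem:weak}
Let $\g\in(0,1)$, $c>0$, and let $G$ be a probability density with
$M_2<\infty$ which solves \eqref{eq:steady}. Then all moments $M_k$, $k\ge0$,
are finite, and \eqref{eq:weak} holds for every locally Lipschitz $\varphi$
whose derivative grows at most polynomially.
\end{lem}

\begin{proof}
Since $M_2<\infty$, mollification and truncation extend \eqref{eq:weak} to
Lipschitz functions. Suppose that $M_k<\infty$ for some $k\ge2$, and let
$\varphi(x)=|x|^k$. Let $\varphi_n$ be the $C^1$ function which equals
$\varphi$ on $[-n,n]$ and is affine on each side of this interval. It is
convex, so $D\varphi_n\ge0$, and $x\varphi_n'(x)\le k|x|^k$. Fatou's lemma
gives $\E[Z^\g D\varphi(X,Y)]\le2ckM_k$. Hence
$\int G(x)|x-y|^\g D\varphi(x,y)\dd x$ is finite for some $y$. As
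$D\varphi(x,y)\sim(1-2^{1-k})|x|^k$ when $|x|\to\infty$, we get
$M_{k+\g}<\infty$. By induction all moments are finite, and another
truncation gives the last claim.
\end{proof}

From now on, $0<\g\le\g^\dagger$. In the rest of this section and in the next
one, $(G,c)$ is a normalised profile. Note that $\E Z^2=2$.

\subsection{The moment of order $5/2$}
The test functions $x^2$ and $|x|^{5/2}$ control $c$ and $M_{5/2}$ together.

\begin{lem}\label{lem:mom}
One has $2^{\g/2}\le4c\le1.0001$, $M_{5/2}\le16$ and $M_1\ge\frac1{16}$.
\end{lem}

\begin{proof}
Write $M=M_{5/2}$ and $4c=\lambda^\g$. Taking $\varphi=x^2$ in
\eqref{eq:weak} gives $\lambda^\g=\frac12\E Z^{2+\g}$, which is at least
$2^{\g/2}$ by Jensen's inequality. The same identity says that $\lambda$ is
the $L^\g$ mean of $Z$ under the probability measure $\frac12Z^2\dd\PP$. It is
thus at most the $L^{1/2}$ mean, and
\begin{equation}\label{eq:lambda}
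\sqrt\lambda\le\tfrac12\E Z^{5/2}\le2^{3/2}M\le3M .
\end{equation}

Now take $\varphi=|x|^{5/2}$, so that $\varphi''=\frac{15}4|x|^{1/2}$, and
put $D=D\varphi(X,Y)$. By Taylor's formula,
$0\le D\le\frac{15}{16}Z^2(X^2+Y^2)^{1/4}$. H\"older's inequality then gives
$\E[Z^{-1/2}D]\le2^{3/4}2^{1/4}=2$. Since
$t^\g\ge1+\g\log t\ge1-\g t^{-1/2}$ for $t>0$, we deduce from \eqref{eq:weak}
and \eqref{eq:lambda} that
\begin{equation}\label{eq:M}
\tfrac54M=\E\big[(Z/\lambda)^\g D\big]\ge\E D-2\g\sqrt\lambda
\ge2M-2^{-3/2}\,\E\varphi(X+Y)-6\g M .
\end{equation}
Integrating $\varphi''(x+y)\le\varphi''(x)+\varphi''(y)$ twice in $y$, from
$y=0$, yields
\[
\varphi(x+y)\le\varphi(x)+\varphi'(x)y+\tfrac12\varphi''(x)y^2+\varphi(y).
\]
Therefore
$\E\varphi(X+Y)\le2M+\frac{15}8M_{1/2}\le2M+\frac{15}8\sqrt{M_1}$, and
\eqref{eq:M} becomes
\[
0.042\,M\le\big(\tfrac34-2^{-1/2}-6\g\big)M
\le2^{-3/2}\,\tfrac{15}8\sqrt{M_1}\le0.663\sqrt{M_1}.
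\]
Thus $M\le16\sqrt{M_1}\le16$. By H\"older's inequality,
$1=M_2^3\le M_1M^2\le256M_1^2$. Finally, \eqref{eq:lambda} gives
$\lambda\le48^2<e^8$, so $4c\le e^{8\g}\le1.0001$.
\end{proof}

\subsection{Mass away from the origin}
The test function $|x|$ shows that not much more than half of the mass can
lie near $0$.

\begin{lem}\label{lem:mass}
With $\ell=\frac1{400}$, one has $\PP(|X|>\ell)\ge0.459$.
\end{lem}

\begin{proof}
Let $p(t)=\PP(|X|>t)$ and $U=\min(|X|,|Y|)\mathbf 1_{\{XY<0\}}$. For
$\varphi=|x|$ we have $D\varphi(X,Y)=2U$. Using $Z^\g\le1+\g Z$ and $U\le Z/2$
in \eqref{eq:weak}, we find
\[
\tfrac14M_1\le cM_1=\E[Z^\g U]\le\E U+\g .
\]
For $t>0$, $\PP(U>t)=2\,\PP(X>t)\,\PP(X<-t)\le\frac12p(t)^2$. As $p$ is
nonincreasing and has integral $M_1$ on $(0,\infty)$, this gives
$\E U\le\frac12(\ell+p(\ell)M_1)$. Hence
\[
p(\ell)\ge\frac12-\frac{\ell+2\g}{M_1}\ge\frac12-16(\ell+2\g)\ge0.459 .
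\qedhere
\]
\end{proof}

\section{Pointwise estimates on the profile}\label{sec:point}

We abbreviate $\Q^+=\Q_\g^+(G,G)$ and $\Sigma=\Sigma_G$. Both $\Q^+$ and
$\Sigma G$ have integral $\E Z^\g\le2^{\g/2}\le4c$. By \eqref{eq:steady},
$xG$ has an absolutely continuous representative, which we use from now on.
It vanishes at $0$ because $G$ is integrable. Integrating \eqref{eq:steady}
between $0$ and $x$, we obtain
\begin{equation}\label{eq:point}
c\,|x|G(x)\le\Big|\int_0^x\Q^+\dd y\Big|,\qquad\text{and so}\qquad
G(x)\le\frac4{|x|}\qquad(x\ne0).
\end{equation}

\subsection{Boundedness}
We first prove a bound which may depend on $\g$.

\begin{lem}\label{lem:bdd}
The function $G$ is bounded.
\end{lem}

\begin{proof}
Let $I$ be the set of $\alpha\in[0,1]$ for which $|x|^\alpha G(x)$ is bounded.
It is an interval, and it contains $1$ by \eqref{eq:point}. Let $\alpha\in I$
with $\alpha\ge\g$. For $x>0$, the symmetry $y\mapsto2x-y$ in \eqref{eq:Q}
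gives
\[
\Q^+(x)=2^{2+\g}\int_x^\infty G(y)G(2x-y)(y-x)^\g\dd y
\le2^{2+\g}\sup_{y\ge x}y^\g G(y)\le Cx^{\g-\alpha},
\]
and likewise for $x<0$. Since $\alpha-\g<1$, the first inequality in
\eqref{eq:point} shows that $\alpha-\g\in I$. After finitely many steps we get
$\g\in I$, and then $0\in I$.
\end{proof}

\subsection{A uniform bound}
A maximum principle now makes the bound quantitative.

\begin{lem}\label{lem:sup}
One has $\|G\|_\infty\le10^4$.
\end{lem}

\begin{proof}
Let $K=\sup_{x\neq0}G(x)$, which is finite, and suppose that $K>10^4$. Let
$0<x\le\ell/2$. The inequality $2G(y)G(2x-y)\le G(y)^2+G(2x-y)^2$ and the
symmetry $y\mapsto2x-y$ give
\[
\Q^+(x)-K\Sigma(x)\le K\int_\R G(y)\,\theta(y)\dd y,\qquad
\theta(y)=|x-y|^\g\Big(\frac{2^{1+\g}G(y)}K-1\Big).
\]
If $|y|\le\ell$, then $\theta(y)\le2^{1+\g}-1\le1.01$. If $|y|>\ell$, then
$G(y)\le1600\le0.16K$ by \eqref{eq:point}, and $|x-y|^\g\ge800^{-\g}\ge0.99$,
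so $\theta(y)\le-0.67$. By Lemma~\ref{lem:mass} and $c\ge\frac14$,
\[
\Q^+(x)-K\Sigma(x)\le(1.01\cdot0.541-0.67\cdot0.459)K\le0.24K\le0.96\,cK .
\]
Moreover, $\Sigma(x)\le(x+M_1)^\g\le2^\g\le5c$. Hence, almost everywhere on
$(0,\ell/2)$,
\[
c\,(x^6G)'=x^5\big(\Q^++(5c-\Sigma)G\big)
\le x^5\big(\Q^++(5c-\Sigma)K\big)\le5.96\,cKx^5 .
\]
Integrating from $0$ gives $G\le\frac{5.96}6K$ on $(0,\ell/2]$. The same holds
on $[-\ell/2,0)$, since $G(-x)$ is also a normalised profile. For
$|x|>\ell/2$, \eqref{eq:point} gives $G(x)\le3200\le0.32K$. This contradicts
the definition of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:bounds}]
By Lemmas~\ref{lem:mom} and~\ref{lem:sup}, only the bound on $\Sigma$ remains.
For every $x$ we have $\PP(|x-Y|\le t)\le2\cdot10^4\,t$. Thus $|x-Y|$ is
stochastically larger than a uniform variable on $[0,(2\cdot10^4)^{-1}]$, and
\[
\Sigma(x)=\E|x-Y|^\g\ge\frac{(2\cdot10^4)^{-\g}}{1+\g}\ge e^{-11\g}\ge0.9998 .
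\qedhere
\]
\end{proof}

\section{Coercivity and uniqueness}\label{sec:uniq}

Let $(G_1,c_1)$ and $(G_2,c_2)$ be normalised profiles, and set
\[
g=G_1-G_2,\qquad S=\tfrac12(G_1+G_2),\qquad \bar c=\tfrac12(c_1+c_2).
\]
Then $S$ is a probability density with $M_2(S)=1$, and by averaging,
$(S,\bar c)$ satisfies the four bounds of Proposition~\ref{prp:bounds}.
Subtracting the two identities \eqref{eq:weak} and using the symmetry of
$D\varphi$, we get
\begin{multline}\label{eq:diff}
\bar c\int_\R g\,x\varphi'\dd x+(c_1-c_2)\int_\R S\,x\varphi'\dd x\\
=\int_\R S(y)\int_\R g(x)\,|x-y|^\g D\varphi(x,y)\dd x\dd y .
\end{multline}

\subsection{The test function}
Since $g$ is orthogonal to $1$, $x$ and $x^2$, we may define
\[
W(x)=\frac12\int_{-\infty}^x(x-y)^2g(y)\dd y
=-\frac12\int_x^\infty(x-y)^2g(y)\dd y .
\]
Then $W'''=g$, and by Lemma~\ref{lem:weak} the functions $W,W',W''$ decay
faster than any power of $|x|$. Three integrations by parts therefore give
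\begin{equation}\label{eq:ibp}
\int_\R g\,\Psi\dd x=-\int_\R W\,\Psi'''\dd x
\end{equation}
whenever $\Psi\in C^2(\R)$, $\Psi''$ is locally absolutely continuous, and
$\Psi'''$ grows at most polynomially at infinity.

\begin{lem}\label{lem:test}
There is a function $\varphi$ such that
\[
\varphi'''=W,\qquad \int_\R S\,x\varphi'\dd x=0,\qquad
\Big(\int_\R S\,|\varphi''|^2\dd x\Big)^{1/2}\le12\,\|W\|_2 .
\]
\end{lem}

\begin{proof}
Let $\varphi_0'''=W$ with $\varphi_0(0)=\varphi_0'(0)=\varphi_0''(0)=0$. Set
$b=\int S\,x\varphi_0'\dd x$ and $\varphi=\varphi_0-\frac b2x^2$. The two
identities hold because $M_2(S)=1$. By the Cauchy--Schwarz inequality,
$|\varphi_0''(x)|\le|x|^{1/2}\|W\|_2$, so that
$|b|\le\frac23M_{5/2}(S)\|W\|_2\le11\|W\|_2$. Hence
$|\varphi''(x)|\le(11+|x|^{1/2})\|W\|_2$, and we conclude by the triangle
inequality in $L^2(S\dd x)$, since $M_1(S)\le1$.
\end{proof}

We keep this $\varphi$ from now on. It is admissible in \eqref{eq:diff}, since
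$\varphi''$ is bounded.

\subsection{Coercivity of the collision term}
We estimate the inner integral in \eqref{eq:diff} for each fixed $y$. Put
\[
J(r)=\operatorname{sgn}(r)\,|r|^{\g-1},\qquad
\kappa=\tfrac14\g(1+\g)(2+\g)\le0.51\,\g .
\]

\begin{lem}\label{lem:coer}
For every $y\in\R$,
\begin{multline*}
-\int_\R g(x)\,|x-y|^\g D\varphi(x,y)\dd x\\
\ge0.6462\int_\R|x-y|^\g\,W(x)^2\dd x
+\kappa\,\varphi''(y)\int_\R J(x-y)W(x)\dd x .
\end{multline*}
\end{lem}

\begin{proof}
Write $x=y+r$ and $w(r)=W(y+r)$. Taylor expansion at $r=0$ gives
\[
D\varphi(y+r,y)=\tfrac14\varphi''(y)\,r^2+R(r),
\]
where $R(0)=R'(0)=R''(0)=0$ and
\[
R'''(r)=v(r):=w(r)-\tfrac14w(r/2).
\]
With $A(r)=\int_0^1|v(tr)|\dd t$, it follows that
$|R^{(j)}(r)|\le|r|^{3-j}A(r)$ for $j=0,1,2$. By Leibniz's rule, for $r\ne0$,
\begin{equation}\label{eq:third}
\partial_r^3\big(|r|^\g D\varphi(y+r,y)\big)
=\kappa\,\varphi''(y)J(r)+|r|^\g\big(v(r)+e(r)\big),
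\end{equation}
where
\[
e=3\g\frac{R''}r+3\g(\g-1)\frac{R'}{r^2}+\g(\g-1)(\g-2)\frac R{r^3},
\qquad |e|\le8\g A .
\]
The function $|r|^\g D\varphi(y+r,y)$ is of class $C^2$ and the right-hand
side of \eqref{eq:third} is locally integrable, so \eqref{eq:ibp} applies. It
remains to show that $\langle w,v+e\rangle\ge0.6462\,\|w\|^2$, where the
scalar product and the norm are those of $L^2(|r|^\g\dd r)$.

In this space, $\|f(t\,\cdot)\|=t^{-(1+\g)/2}\|f\|$ for $t>0$. With
$q=2^{(\g-3)/2}\le0.35356$, we deduce that
\[
\langle w,v\rangle\ge(1-q)\|w\|^2,\qquad \|v\|\le(1+q)\|w\| .
\]
Minkowski's inequality gives
$\|A\|\le\|v\|\int_0^1t^{-(1+\g)/2}\dd t=\frac2{1-\g}\|v\|$. Hence
$\|e\|\le22\g\|w\|$, and
\[
\langle w,v+e\rangle\ge(1-q-22\g)\|w\|^2\ge0.6462\,\|w\|^2 .\qedhere
\]
\end{proof}

\subsection{Uniqueness}
We can now conclude.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:test}, the term containing $c_1-c_2$ in \eqref{eq:diff}
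vanishes. By \eqref{eq:ibp},
\[
-\int_\R g\,x\varphi'\dd x=\int_\R W\,(3W+xW')\dd x=\tfrac52\|W\|_2^2 .
\]
Set $h=S\varphi''$. Lemma~\ref{lem:test} and $S\le10^4$ give
$\|h\|_1\le12\|W\|_2$ and $\|h\|_2\le1200\|W\|_2$. Integrating the inequality
of Lemma~\ref{lem:coer} against $S(y)$, we obtain from \eqref{eq:diff}
\begin{equation}\label{eq:final}
\tfrac52\,\bar c\,\|W\|_2^2\ge0.6462\int_\R\Sigma_S\,W^2\dd x
+\kappa\int_\R W\,(J*h)\dd x .
\end{equation}
Fubini's theorem applies here because $|J|*|h|\in L^2$, see
Lemma~\ref{lem:conv}. By the same lemma,
\[
\kappa\,\|J*h\|_2\le0.51\,\g\cdot1212\,\pi\,\|W\|_2\le0.02\,\|W\|_2 .
\]
Since $\frac52\bar c\le0.6251$ and $\Sigma_S\ge0.9998$, inequality
\eqref{eq:final} implies
\[
0.6251\,\|W\|_2^2\ge(0.646-0.02)\,\|W\|_2^2=0.626\,\|W\|_2^2 .
\]
Thus $W=0$ and $G_1=G_2$. Taking $\varphi=x^2$ in \eqref{eq:weak} then gives
$c_1=c_2$. So there is at most one normalised profile, and by
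\eqref{eq:scale} the set $\mathscr E_\g$ has at most one element. It is
nonempty by \cite{ABCL}.
\end{proof}

\appendix
\section{A convolution inequality}\label{app}

The following estimate holds uniformly as $\g\to0$ because $J$ is odd.

\begin{lem}\label{lem:conv}
Let $0<\g\le\frac14$ and $h\in L^1(\R)\cap L^2(\R)$. Then
$|J|*|h|\in L^2(\R)$ and
\[
\|J*h\|_2\le\pi\big(\|h\|_1+\|h\|_2\big).
\]
\end{lem}

\begin{proof}
The first claim follows from Young's inequality, since $J\in L^1+L^2$. We use
the convention $\widehat f(\xi)=\int f(x)e^{-ix\xi}\dd x$. The classical
formula
$\int_0^\infty r^{\g-1}\sin r\dd r=\Gamma(\g)\sin\frac{\pi\g}2$ gives
\[
|\widehat J(\xi)|=2\,\Gamma(\g)\sin\Big(\frac{\pi\g}2\Big)|\xi|^{-\g}
\le\pi\,\Gamma(1+\g)\,|\xi|^{-\g}\le\pi|\xi|^{-\g}.
\]
By Plancherel's theorem, treating $|\xi|\le1$ and $|\xi|>1$ separately,
\[
\|J*h\|_2^2\le\frac\pi2\int_\R|\xi|^{-2\g}|\widehat h(\xi)|^2\dd\xi
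\le\frac\pi{1-2\g}\|h\|_1^2+\pi^2\|h\|_2^2
\le\pi^2\big(\|h\|_1+\|h\|_2\big)^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{source}
R. Alonso, V. Bagland, J. A. Ca\~nizo, B. Lods, S. Throm,
\emph{One-dimensional inelastic Boltzmann equation: Stability and uniqueness
of self-similar $L^1$-profiles for moderately hard potentials},
arXiv:2408.04069.

\bibitem{long}
R. Alonso, V. Bagland, J. A. Ca\~nizo, B. Lods, S. Throm,
\emph{One-dimensional inelastic Boltzmann equation: Regularity \& uniqueness
of self-similar profiles for moderately hard potentials}, arXiv:2211.03446.

\bibitem{maxwell}
R. Alonso, V. Bagland, J. A. Ca\~nizo, B. Lods, S. Throm,
\emph{Relaxation in Sobolev spaces and $L^1$ spectral gap of the 1D
dissipative Boltzmann equation with Maxwell interactions}, arXiv:2407.01628.

\bibitem{ABCL}
R. Alonso, V. Bagland, Y. Cheng, B. Lods,
\emph{One-dimensional dissipative Boltzmann equation: measure solutions,
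cooling rate, and self-similar profile},
SIAM J. Math. Anal. \textbf{50} (2018), 1278--1321.

\bibitem{BK}
E. Ben-Naim, P. L. Krapivsky, \emph{Multiscaling in inelastic collisions},
Phys. Rev. E \textbf{61} (2000), R5--R8.

\bibitem{BC}
A. V. Bobylev, C. Cercignani, \emph{Self-similar asymptotics for the
Boltzmann equation with inelastic and elastic interactions},
J. Stat. Phys. \textbf{110} (2003), 333--375.

\bibitem{CMM}
J. A. Ca\~nizo, S. Mischler, C. Mouhot, \emph{Rate of convergence to
self-similarity for Smoluchowski's coagulation equation with constant
coefficients}, arXiv:0811.1169.

\bibitem{CT}
J. A. Carrillo, G. Toscani, \emph{Contractive probability metrics and
asymptotic behavior of dissipative kinetic equations},
Riv. Mat. Univ. Parma (7) \textbf{6} (2007), 75--198.

\bibitem{EB}
M. H. Ernst, R. Brito, \emph{Scaling solutions of inelastic Boltzmann
equations with over-populated high energy tails},
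J. Stat. Phys. \textbf{109} (2002), 407--432.

\bibitem{MM}
S. Mischler, C. Mouhot, \emph{Stability, convergence to self-similarity and
elastic limit for the Boltzmann equation for inelastic hard spheres},
Comm. Math. Phys. \textbf{288} (2009), 431--502.

\bibitem{NTV}
B. Niethammer, S. Throm, J. J. L. Vel\'azquez, \emph{A revised proof of
uniqueness of self-similar profiles to Smoluchowski's coagulation equation for
kernels close to constant}, arXiv:1510.03361.

\end{thebibliography}
\end{document}
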